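\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newcommand{\intO}{\int_\Omega}
\newcommand{\Om}{\Omega}
\newcommand{\pa}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\Tm}{T_{\max}}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\begin{document}
\title{Optimal logistic damping for boundedness in a quasilinear fully parabolic Keller-Segel system up to dimension six}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.} We study the Neumann problem for
$u_t=\nabla\cdot(\phi(u)\nabla u)-\chi\nabla\cdot(u\nabla v)+g(u)$,
$\tau v_t=\Delta v-v+u$ in a smooth bounded domain $\Om\subset\mathbb R^n$, $n\ge2$, where $\tau>0$, $\phi(s)\ge ks^p$ for large $s$, and $g(s)\le as-\mu s^2$. We prove that all solutions are global and bounded when $\mu/\chi$ exceeds an explicit number depending only on $n$ and $p$. For linear diffusion this number is $\frac{(n-2)(n+2)^2}{8n^2}$, in place of the value $\frac n4$ known for convex domains. For $n\le6$ it is less than one whatever $p$ is. We also construct solutions that blow up in finite time with $\mu/\chi$ arbitrarily close to one. Hence, for $2\le n\le 6$, boundedness holds regardless of the diffusion if and only if $\mu\ge\chi$. Finally, if $\phi(s)$ is comparable to $s^p$ with $p>(1-\frac4n)_+$, then every $\mu>0$ ensures boundedness.

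\medskip
\noindent{\bf Mathematics Subject Classification}: 92C17; 35K55; 35B44; 35B45.

\section{Introduction}

This paper is concerned with the chemotaxis-growth system
\begin{equation}\label{a}
\left\{\begin{array}{ll}
u_t=\nabla\cdot(\phi(u)\nabla u)-\chi\nabla\cdot(u\nabla v)+g(u),&(x,t)\in\Om\times(0,T),\\[3pt]
\tau v_t=\Delta v-v+u,&(x,t)\in\Om\times(0,T),\\[3pt]
\pa_\nu u=\pa_\nu v=0,&(x,t)\in\pa\Om\times(0,T),\\[3pt]
u(x,0)=u_0(x),\quad v(x,0)=v_0(x),&x\in\Om,
\end{array}\right.
\end{equation}
for a cell density $u$ and a signal concentration $v$. Here $\Om\subset\mathbb R^n$ ($n\ge2$) is a smooth bounded domain and $\tau,\chi>0$. We assume that $\phi\in C^2([0,\infty))$ and $g\in C^\infty([0,\infty))$ obey
\begin{align}
&\phi(s)>0\quad(s\ge0),\qquad \phi(s)\ge ks^p\quad(s\ge s_0),\label{phi}\\
&g(0)\ge0,\qquad g(s)\le as-\mu s^2\quad(s>0),\label{g}
\end{align}
with $k,\mu>0$, $p\in\mathbb R$, $s_0>1$ and $a\ge0$.

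In the parabolic-elliptic case $\tau=0$, solutions are bounded if $\frac\mu\chi>1-\frac2{n(1-p)}$ (for $p<1$). This is due to Tello and Winkler \cite{TW} for $\phi\equiv1$ and to Cao and Zheng \cite{CZ} for nonlinear diffusion. Blow-up in spite of quadratic damping occurs in related parabolic-elliptic problems \cite{F,LWZ}. If the diffusion of cells is dropped as well, the dividing line is $\mu=\chi$ \cite{W14,KS}.

Less is known for $\tau>0$. When $\phi\equiv1$ and $\Om$ is convex, Winkler \cite{W10} obtained boundedness for large $\mu$, with the explicit condition $\mu>\frac n4\chi$ if $\tau=1$. Jiang \cite{J} recently extended that condition to all $\tau>0$. Under (\ref{phi})--(\ref{g}), Yang, Cao, Jiang and Zheng \cite{Y} proved boundedness for $\frac\chi\mu<\theta_0$, where $\theta_0$ is defined through a maximal regularity constant depending on $\Om$ and $p$. The refinements \cite{ZLBZ,Z} also involve such constants. Arbitrary $\mu>0$ was allowed by Zhang and Li \cite{ZL} when $p>\frac{n-2}{n+2}$.

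The difficulty is visible in the basic estimate
\begin{equation}\label{Lp}
\frac1\gamma\frac d{dt}\intO u^\gamma+(\gamma-1)\intO\phi(u)u^{\gamma-2}|\nabla u|^2
\le\chi\frac{\gamma-1}\gamma\intO u^\gamma(-\Delta v)+a\intO u^\gamma-\mu\intO u^{\gamma+1}.
\end{equation}
For $\tau=0$ one has $-\Delta v\le u$. For $\tau>0$ a substitute holds only after integration in time, with a constant that tends to infinity with $\gamma$. Since weak diffusion requires large $\gamma$, the resulting $\theta_0$ tends to zero as $p\to-\infty$. Our first theorem removes this loss. Put
$$\Lambda(d)=\frac{(d-2)(d+2)^2}{8d^2}\quad(d>2),\qquad\Lambda(d)=0\quad(d\le2),$$
and
$$\mu_*(n,p)=\begin{cases}\Lambda\big(n-(n+2)p\big),&p\ge0,\\[3pt]
\max\Big\{\Lambda(n),\,1-\dfrac2{n(1-p)}\Big\},&p<0.\end{cases}$$

\begin{thm}\label{th1}
Let (\ref{phi})--(\ref{g}) hold and $\frac\mu\chi>\mu_*(n,p)$. Then for all nonnegative $u_0\in C^0(\bar\Om)$ and $v_0\in W^{1,r_0}(\Om)$, $r_0>n$, the classical solution of (\ref{a}) is global and bounded in $\Om\times(0,\infty)$.
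\end{thm}

For diffusion of porous medium type, the restriction on $\mu$ can be dropped in a larger range of $p$, which comprises all $p>0$ if $n\le4$.

\begin{thm}\label{th2}
Let (\ref{phi})--(\ref{g}) hold with $p>(1-\frac4n)_+$, and let $\phi(s)\le k's^p$ for $s\ge s_0$ with some $k'>0$. Then the conclusion of Theorem \ref{th1} holds for all $\mu,\chi>0$.
\end{thm}

For weak diffusion the restriction cannot be dropped.

\begin{thm}\label{th3}
Let $\Om\subset\mathbb R^n$ be a ball, $\tau>0$, $\phi(s)=k(1+s)^p$ with $p\le-4n-2$, and $g(s)=as-\mu s^2$. If
$$1-\frac1{2n}\le\frac\mu\chi\le1-\frac2{|p|-2},$$
then there are smooth positive radial initial data for which the solution of (\ref{a}) blows up in finite time.
\end{thm}

The values of $\Lambda(n)$ for $n=2,\dots,6$ are $0,\frac{25}{72},\frac9{16},\frac{147}{200},\frac89$, so that $\mu_*(n,p)<1$ for all $p$ in these dimensions. On the other hand, if $\mu<\chi$, then $g(s)=as-\mu's^2$ satisfies (\ref{g}) for every $\mu'\in[\mu,\chi)$, and Theorem \ref{th3} applies when $\mu'$ is close to $\chi$ and $-p$ is large. This gives the following.

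\begin{cor}\label{cor}
Let $2\le n\le6$ and $\tau,\chi,\mu>0$. The solutions of (\ref{a}) are global and bounded for all $\Om$, all initial data as in Theorem \ref{th1}, and all $\phi,g$ satisfying (\ref{phi})--(\ref{g}) with some $k,p,s_0,a$, if and only if $\mu\ge\chi$.
\end{cor}

\begin{remark}
Since $\Lambda(n)<\frac{n+2}8\le\frac n4$, Theorem \ref{th1} improves the condition of \cite{W10,J} for every $n\ge2$, and it needs no convexity. For $n=3$ and $p=0$ it replaces $\frac34$ by $\frac{25}{72}$, while the parabolic-elliptic value is $\frac{24}{72}$. For $n=2$, $p<0$, and for $n=3$, $p\le-\frac1{47}$, our condition is exactly the parabolic-elliptic one of \cite{CZ}. We know of no earlier blow-up result for (\ref{a}) with $\tau>0$ and quadratic damping.
\end{remark}

\begin{remark}
For $n\ge7$ our results only place the critical diffusion-independent ratio $\mu/\chi$ in $[1,\Lambda(n)]$. Nor do we prove that $\mu_*(n,p)$ is optimal for a fixed $p$. In particular, we do not decide whether blow-up occurs for $\phi\equiv1$, $n\ge3$ and small $\mu$.
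\end{remark}

Theorem \ref{th1} rests on two tools. The first is a one-sided maximal regularity inequality with its best constant (Lemma \ref{key}). Its proof adapts ideas from harmonic analysis and the calculus of variations: an obstacle problem, as used for Riesz transforms by Ouyang, Spector and Stockdale \cite{OSS}, a truncated null Lagrangian in the manner of \v Sver\'ak \cite{S}, and the averaging over dilations found in \cite{BM}. See \cite{Gu,Ag} for related recent sharp inequalities in the elliptic setting. The second tool is a functional in which the cross-diffusive terms cancel for every $\phi$ (Lemma \ref{ent}). It recovers the parabolic-elliptic range of $\gamma$ once $v$ is H\"older continuous. The remaining gradient term is absorbed by interpolation as in \cite{J}.

Section 2 contains the preliminaries, including the maximal regularity inequality. Theorems \ref{th1}, \ref{th2} and \ref{th3} are proved in Sections 3, 4 and 5.

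\section{Preliminaries}

The pair $\tau\chi\,(u,v)(x,\tau t)$ solves a system of the same form, with $(\tau,\chi,\mu)$ replaced by $(1,1,\mu/\chi)$, $a$ by $\tau a$, and $\phi(s)$ by $\tau\phi(s/(\tau\chi))$. We therefore assume from now on that
$$\tau=\chi=1.$$
We begin with local solvability; see \cite[Lemma 2.1]{Y} and \cite[Lemma 2.1]{ZL}.

\begin{lem}\label{loc}
For data as in Theorem \ref{th1} there are $\Tm\in(0,\infty]$ and a unique nonnegative solution of (\ref{a}) with $u,v\in C^0(\bar\Om\times[0,\Tm))\cap C^{2,1}(\bar\Om\times(0,\Tm))$ and $v\in L^\infty_{\rm loc}([0,\Tm);W^{1,r_0}(\Om))$. If $\Tm<\infty$, then $\limsup_{t\nearrow\Tm}\|u(\cdot,t)\|_{L^\infty(\Om)}=\infty$.
\end{lem}

We write $\|\cdot\|_q$ for the norm of $L^q(\Om)$ and freely use the smoothing estimates for the Neumann heat semigroup $e^{t\Delta}$ \cite[Lemma 1.3]{W10b}. Constants $C,c>0$ do not depend on time.

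The case $u_0\equiv0$ is trivial. In proving boundedness we may thus assume, after a shift in time, that $u,v\in C^{2,1}(\bar\Om\times[0,\Tm))$, $\pa_\nu v_0=0$ and $u>0$. We put $u=0$ for $t<0$. Integrating the first equation gives
\begin{equation}\label{mass}
\intO u(\cdot,t)+\int_{t-1}^t\intO u^2\le C\qquad(t<\Tm).
\end{equation}

\begin{lem}\label{moser}
If $\sup_{t<\Tm}\|u(\cdot,t)\|_m<\infty$ for all large $m<\infty$, then $\Tm=\infty$ and $(u,v)$ is bounded.
\end{lem}
\begin{proof}
The semigroup estimates bound $v$ and $\nabla v$. So in $u_t\le\nabla\cdot(\phi(u)\nabla u)-\nabla\cdot(u\nabla v)+au$ the functions $u$ and $u\nabla v$ lie in $L^\infty((0,\Tm);L^m(\Om))$ for every finite $m$. Under (\ref{phi}), this implies that $u$ is bounded by \cite[Lemma A.1]{TaoW}. Now apply Lemma \ref{loc}.
\end{proof}

Let $Q=\Om\times(0,T)$ and $1<q<\infty$. By maximal Sobolev regularity \cite{HP}, for $f\in L^q(Q)$ the problem
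\begin{equation}\label{heat}
w_t-\Delta w=f\ \text{ in }Q,\qquad\pa_\nu w=0,\qquad w(\cdot,0)=0
\end{equation}
has a unique solution $w\in W^{2,1}_q(Q)$, and $\|\Delta w\|_{L^q(Q)}\le C\|f\|_{L^q(Q)}$ with $C$ independent of $T$. The next lemma determines the constant that matters in (\ref{Lp}).

\begin{lem}\label{key}
Let $q>2$ and $0\le f\in L^q(Q)$. Then the solution of (\ref{heat}) satisfies
$$\iint_Qf^{q-1}(-\Delta w)\le K_q\iint_Qf^q,\qquad K_q=\frac{q^2}{4(q-1)}.$$
\end{lem}
\begin{proof}
{\it Step 1.} For $\alpha,\beta>0$ let $X=\alpha+\Delta w$ and $Y=\beta+w_t$. We claim that
\begin{equation}\label{trunc}
\iint_{\{\min(X,Y)<0\}}XY\le0.
\end{equation}
Let $h_\ep\in W_2^{2,1}(Q)$ solve the backward problem
$$-\pa_th_\ep-\Delta h_\ep=\xi_\ep-(X+Y),\quad\xi_\ep=\ep^{-1}(-h_\ep)_+,\quad\pa_\nu h_\ep=0,\quad h_\ep(\cdot,T)=0,$$
whose nonlinearity is globally Lipschitz. Tested with $\xi_\ep$, the left-hand side is nonpositive. Hence $\|\xi_\ep\|_{L^2(Q)}\le\|X+Y\|_{L^2(Q)}$, and $h_\ep$ is bounded in $W_2^{2,1}(Q)$. Along a sequence $\ep\to0$ we have $\xi_\ep\rightharpoonup\xi$ in $L^2(Q)$, and $h_\ep\to h$ weakly in $W_2^{2,1}(Q)$ and strongly in $L^2(Q)$. Since $(-h_\ep)_+=\ep\xi_\ep$ and $\xi_\ep h_\ep=-\ep\xi_\ep^2$, the limits satisfy
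$$h\ge0,\quad\xi\ge0,\quad\xi h=0,\quad h_t+\Delta h=X+Y-\xi,\quad\pa_\nu h=0,\quad h(\cdot,T)=0.$$
Put $\tilde X=X-\Delta h$ and $\tilde Y=Y-h_t$, so that $\tilde X+\tilde Y=\xi$. Every $z\in W^{2,1}_2(Q)$ with $\pa_\nu z=0$ satisfies
$$\iint_Q(\alpha+\Delta z)(\beta+z_t)=\alpha\beta|Q|+\Big[\alpha\intO z-\frac12\intO|\nabla z|^2\Big]_{t=0}^{t=T}.$$
Taking $z=w-h$ and $z=w$, we find
$$\iint_Q\tilde X\tilde Y-\iint_QXY=\alpha\intO h(\cdot,0)+\frac12\intO|\nabla h(\cdot,0)|^2\ge0.$$
On $\{h>0\}$ we have $\xi=0$ and hence $\tilde X\tilde Y\le0$. Almost everywhere on $\{h=0\}$ we have $h_t=\Delta h=0$, so there $\tilde X\tilde Y=XY$ and $X+Y\ge0$. In both cases $\tilde X\tilde Y\le X_+Y_+$. Therefore $\iint_Q XY\le\iint_Q X_+Y_+$, which is (\ref{trunc}).

{\it Step 2.} Let $A=-\Delta w$ and $B=-w_t$, so that $f=A-B$. Set
$$\sigma=\frac{q-2}q,\qquad M=\max\{A,B/\sigma\},\qquad m=\min\{A,B/\sigma\}.$$
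With $\alpha=\lambda$ and $\beta=\sigma\lambda$, (\ref{trunc}) becomes $\iint_{\{M>\lambda\}}(M-\lambda)(m-\lambda)\le0$. For $M>0$,
$$\int_0^M(M-\lambda)(m-\lambda)\lambda^{q-3}\,d\lambda=\frac{M^{q-1}(m-\sigma M)}{(q-1)(q-2)}.$$
As $q>2$ and $A,B\in L^q(Q)$, Fubini's theorem yields $\iint_QM_+^{q-1}(m-\sigma M)\le0$.

{\it Step 3.} Write $K=K_q=(1-\sigma^2)^{-1}$. It remains to check that, for $f=A-B\ge0$,
\begin{equation}\label{pt}
f^{q-1}(A-Kf)\le\sigma K^{2-q}M_+^{q-1}(m-\sigma M).
\end{equation}
If $A\le0$, the left side is nonpositive and the right side vanishes.

If $A>0$ and $B\le\sigma A$, the right side equals $(A/K)^{q-1}(A-Kf)$. Then (\ref{pt}) holds because $A-Kf$ and $(A/K)^{q-1}-f^{q-1}$ have the same sign.

If $A>0$ and $\sigma A\le B\le A$, then $0\le f\le\frac{2B}{q-2}$ and $m-\sigma M=f$. For $f=0$ there is nothing to prove, and for $f>0$ (\ref{pt}) reads
$$f^{q-2}\big(B-(K-1)f\big)\le\sigma K^{2-q}(B/\sigma)^{q-1}.$$
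Fix $B$. Since $K-1=\frac{(q-2)^2}{4(q-1)}$, the left side increases for $0\le f\le\frac{4B}{q-2}$. So it suffices to take $f=\frac{2B}{q-2}$. This means $B=\sigma A$, which belongs to the previous case.
\end{proof}

\begin{remark}
Although we shall not use this, $K_q$ is optimal, by a lamination argument of the type in \cite{CFM}. Let $\theta$ be periodic with $\theta''$ two-valued, let $\zeta$ be a cut-off function, and let $j$ be large. Adding $j^{-2}\theta(jx_1)\zeta$ or $j^{-1}\theta'(jt)\zeta$ to $w$ splits a constant value of $(A,B)$, up to arbitrarily small errors, into two values with the same mean that differ only in $A$ or only in $B$. After finitely many such splittings within $\{A\ge B\}$, adding a small multiple of $t$ restores $f\ge0$.

Starting from $w=t$, two splittings give the value $(1,\sigma)$ a positive weight. With $\lambda'=(1+\ep)\lambda$, split $(\lambda,\sigma\lambda)$ into $(\sigma\lambda,\sigma\lambda)$ and $(\lambda',\sigma\lambda)$, and the latter into $(\lambda',\sigma^2\lambda')$ and $(\lambda',\sigma\lambda')$. The last value keeps a fraction $1-q\ep+O(\ep^2)$ of the weight. After $\lfloor\ep^{-2}\rfloor$ repetitions, the values on $\{B=\sigma^2A\}=\{A=K_qf\}$ contribute at least $c/\ep$ to $\iint f^q$, and all others contribute $O(1)$ to both integrals. Let $\ep\to0$.

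Consequently, estimating (\ref{Lp}) by maximal regularity with $\gamma>\frac{n(1-p)}2$, as in \cite{Y,ZLBZ,Z}, requires at least $\frac\mu\chi>\Lambda(n(1-p))$, and this number is never below $\mu_*(n,p)$.
\end{remark}

For a given $q$ we write $I_t[f]=\int_0^te^{-q(t-s)}\intO f(x,s)\,dx\,ds$. Thus $y\ge0$ and $y'+qy\le\intO f$ imply $y(t)\le y(0)+I_t[f]$.

\begin{lem}\label{wt}
For $q>2$ and $\ep>0$ there is $C>0$ such that for all $t<\Tm$,
\begin{align}
I_t[u^{q-1}(-\Delta v)]&\le(K_q+\ep)I_t[u^q]+C,\label{one}\\
I_t[|\Delta v|^q]&\le CI_t[u^q]+C.\label{two}
\end{align}
\end{lem}
\begin{proof}
As in \cite{Y}, we use an exponential weight. The function $w=e^tv-e^{t\Delta}v_0$ solves (\ref{heat}) with $f=e^tu$, and $|\Delta v-e^{-t}\Delta w|\le\|\Delta v_0\|_\infty$. Lemma \ref{key} and Young's inequality give (\ref{one}), and maximal regularity gives (\ref{two}).
\end{proof}

\section{Proof of Theorem \ref{th1}}

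Our first estimate makes no use of the diffusion.

\begin{lem}\label{first}
If $\gamma>1$ and $\mu>\Lambda(2\gamma)$, then $\int_{t-1}^t\intO u^{\gamma+1}\le C$ for all $t<\Tm$.
\end{lem}
\begin{proof}
Let $q=\gamma+1$ and note that $\frac{\gamma-1}\gamma K_q=\Lambda(2\gamma)$. Add $\frac q\gamma\intO u^\gamma$ to both sides of (\ref{Lp}) and use $(a+\frac q\gamma)u^\gamma\le\ep u^q+C$. By (\ref{one}),
$$\frac1\gamma\intO u^\gamma(\cdot,t)+\big(\mu-\Lambda(2\gamma)-2\ep\big)I_t[u^q]\le C.$$
It suffices to take $\ep$ small.
\end{proof}

The next two lemmas serve the case $p<0$.

\begin{lem}\label{ent}
Suppose that $\sup_{t<\Tm}\|v(\cdot,t)\|_{C^\theta(\bar\Om)}<\infty$ for some $\theta\in(0,1)$. If $\gamma>1$ and $\mu>1-\frac1\gamma$, then $\sup_{t<\Tm}\|u(\cdot,t)\|_\gamma<\infty$.
\end{lem}
\begin{proof}
The function $h(s)=\int_1^s\frac{1+\phi(\xi)}\xi d\xi$ maps $(0,\infty)$ increasingly onto $\mathbb R$. Put
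$$F_0=(h^{-1})^{\gamma-1},\qquad F(z)=\int_z^{z+1}F_0,\qquad\Psi(u,v)=\int_0^uF(h(s)+v)\,ds.$$
From $0\le F_0'\le(\gamma-1)F_0$ we get $0\le F'\le(\gamma-1)F$ and $|F''|\le CF$. Since $0\le v\le C$, we also get
$$s^{\gamma-1}\le F(h(s)+v)\le Cs^{\gamma-1}\qquad(s>0).$$
In particular $\frac1\gamma u^\gamma\le\Psi\le Cu^\gamma$ and $|\Psi_{vv}|\le Cu^\gamma$. With $F,F'$ evaluated at $h(u)+v$, we have
$$\Psi_u=F,\qquad\Psi_{uv}=F',\qquad u\Psi_{uu}=(1+\phi(u))\Psi_{uv}.$$
By the last identity, the terms containing $\nabla u\cdot\nabla v$ cancel when we integrate by parts:
$$\frac d{dt}\intO\Psi=-\intO\phi(u)\Psi_{uu}|\nabla u|^2+\intO(uF'-\Psi_{vv})|\nabla v|^2+\intO Fg(u)+\intO\Psi_v(u-v).$$
Next, $0\le\Psi_v\le(\gamma-1)\Psi$, and
$$uF-\Psi=\int_0^us\,\frac d{ds}F(h(s)+v)\,ds=\int_0^u(1+\phi(s))F'(h(s)+v)\,ds\ge\Psi_v.$$
Together these give $\Psi_v\le(1-\frac1\gamma)uF$. With $q=\gamma+1$ and $\delta=\mu-1+\frac1\gamma>0$, we obtain
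\begin{equation}\label{psi}
\frac d{dt}\intO\Psi+q\intO\Psi\le-\delta\intO u^q+C\intO u^\gamma(1+|\nabla v|^2)\le-\frac\delta2\intO u^q+C\intO|\nabla v|^{2q}+C.
\end{equation}
Given $\eta>0$, the H\"older bound lets us write $v(\cdot,t)=v_1+v_2$ with $\|v_1\|_\infty\le\eta$ and $\|v_2\|_{C^2(\bar\Om)}\le C(\eta)$, by extension and mollification. We use the Gagliardo-Nirenberg inequality $\|\nabla v_1\|_{2q}^2\le C\|v_1\|_\infty\|v_1\|_{W^{2,q}}$ and the elliptic estimate $\|v\|_{W^{2,q}}\le C(\|\Delta v\|_q+\|v\|_q)$. They give
$$\intO|\nabla v|^{2q}\le C\eta^q\intO|\Delta v|^q+C(\eta)$$
with $C$ independent of $\eta$. Now (\ref{psi}) and (\ref{two}) show that $\intO\Psi\le(C\eta^q-\frac\delta2)I_t[u^q]+C(\eta)$ at time $t$. Choose $\eta$ small.
\end{proof}

\begin{lem}\label{boot}
If $p<0$ and $\sup_{t<\Tm}\|u(\cdot,t)\|_\gamma<\infty$ for some $\gamma>\frac{n(1-p)}2$, then the solution is global and bounded.
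\end{lem}
\begin{proof}
This step is known (cf.\ \cite{Z}). Let $m>2-p$, $q=m+1$, $U=\max\{u,s_0\}$ and $W=U^{(m+p)/2}$. By (\ref{Lp}) with exponent $m$, (\ref{phi}) and (\ref{two}),
\begin{equation}\label{Lm}
\intO u^m(\cdot,t)+cI_t[|\nabla W|^2]\le CI_t[U^{m+1}]+C.
\end{equation}
For $b=\frac{2\gamma}{\gamma-1+p}$ the embedding $W^{1,2}(\Om)\subset L^b(\Om)$ is compact. The inequalities of H\"older, Ehrling and Young thus give, for every $\ep>0$,
$$\intO U^{m+1}\le\|U\|_\gamma^{1-p}\|W\|_b^2\le\ep\|\nabla W\|_2^2+C(\ep)\intO U^{m+p}\le\ep\|\nabla W\|_2^2+\frac12\intO U^{m+1}+C(\ep).$$
For small $\ep$, (\ref{Lm}) now bounds $\|u\|_m$, and Lemma \ref{moser} applies.
\end{proof}

For $p\ge0$ we work with the cylinders $Q_r(x,t)=(B_r(x)\cap\Om)\times(t-r^2,t)$ and the condition
\begin{equation}\label{mor}
\iint_{Q_r(x,t)}u\le Nr^{n+2-\alpha}\qquad(x\in\bar\Om,\ 0<r\le1,\ t\le T).
\end{equation}
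For $0<\rho\le1$ we denote the recently produced part of the signal by
$$v_\rho(\cdot,t)=\int_{t-\rho^2}^te^{(t-s)(\Delta-1)}u(\cdot,s)\,ds.$$

\begin{lem}\label{far}
Let $\alpha>1$ and $T<\Tm$. Then (\ref{mor}) implies
$$\|\nabla(v-v_\rho)(\cdot,t)\|_\infty\le C(1+N)\rho^{1-\alpha}\qquad(0\le t\le T)$$
with $C$ independent of $N$, $T$ and $\rho$.
\end{lem}
\begin{proof}
In Duhamel's formula for $\nabla v$, the contributions of $v_0$ and of the times $s<t-1$ are bounded, the latter by (\ref{mass}). The Neumann heat kernel satisfies $|\nabla_x\Gamma(x,y,t)|\le Ct^{-(n+1)/2}e^{-c|x-y|^2/t}$ for $t\le1$ \cite{EI}. For $r=2^{-j}\in[\rho,1]$, cover $\Om$ by balls of radius $r$ with $r$-separated centres in $\bar\Om$. Summing (\ref{mor}) against the Gaussian shows that the times with $r^2/4\le t-s\le r^2$ contribute at most $CNr^{1-\alpha}$. Summation over $j$ finishes the proof.
\end{proof}

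\begin{lem}\label{crit}
Let $0\le p<1$ and $\alpha<\frac2{1-p}$. If (\ref{mor}) holds for all $T<\Tm$ with the same $N$, then the solution is global and bounded.
\end{lem}
\begin{proof}
Increasing $\alpha$, we may assume $\alpha>1$. For $m>n$ and $T<\Tm$ put $Y=1+\sup_{[0,T]}\|u\|_m$ and $G=1+\sup_{[0,T]}\|\nabla v\|_\infty$. The semigroup estimates give $\|\nabla v_\rho\|_\infty\le C\rho^{1-n/m}Y$. Lemma \ref{far} with $\rho=Y^{-1/\alpha}$ therefore yields
$$G\le CY^{1-\frac1\alpha+\frac n{\alpha m}}.$$
Test the first equation with $z^{m-1}$, where $z=(u-s_0)_+$. By (\ref{phi}), (\ref{g}) and Young's inequality,
$$\frac1m\frac d{dt}\intO z^m+\intO z^m\le CG^2\intO u^{m-p}-\frac\mu2\intO u^{m+1}+C\le CG^{\frac{2(m+1)}{1+p}}$$
on $(0,T)$. Hence $Y\le CY^{\omega_m}$ with $C$ independent of $T$, where
$$\omega_m=\frac{2(m+1)}{m(1+p)}\Big(1-\frac1\alpha+\frac n{\alpha m}\Big)\longrightarrow\frac2{1+p}\Big(1-\frac1\alpha\Big)<1\qquad(m\to\infty).$$
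So for every large $m$, $Y$ is bounded independently of $T$, and Lemma \ref{moser} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
Let $p\ge0$. We may assume $p\le\frac{n-2}{n+2}$, since lowering $p$ to this value preserves (\ref{phi}) and $\mu_*=0$. By continuity of $\Lambda$ there is $\gamma>1$ with $2\gamma>n-(n+2)p$ and $\Lambda(2\gamma)<\mu$. Lemma \ref{first} and H\"older's inequality give (\ref{mor}) with $\alpha=\frac{n+2}{\gamma+1}<\frac2{1-p}$, and we conclude by Lemma \ref{crit}.

Let $p<0$. Since $\mu>\Lambda(n)$, Lemma \ref{first} bounds $\int_{t-1}^t\|u\|_q^q$ for some $q>\frac{n+2}2$. Take $\theta\in(0,1)$ with $\theta<2-\frac{n+2}q$. Then by H\"older's inequality,
$$\|v(\cdot,t)\|_{C^\theta(\bar\Om)}\le C+C\int_0^t\Big(1+(t-s)^{-\frac\theta2-\frac n{2q}}\Big)e^{-(t-s)}\|u(\cdot,s)\|_q\,ds\le C.$$
Since $\mu>1-\frac2{n(1-p)}$, there is $\gamma>\frac{n(1-p)}2$ with $\mu>1-\frac1\gamma$. Lemmas \ref{ent} and \ref{boot} complete the proof.
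\end{proof}

\section{Proof of Theorem \ref{th2}}

We verify (\ref{mor}) by using the mass balance on cylinders that are much wider than parabolic ones.

\begin{proof}[Proof of Theorem \ref{th2}]
By Theorem \ref{th1} we may assume $p<1$. Then $\alpha_0=\frac2{1-p}>\max\{2,\frac n2\}$. Choose first $\ep\in(0,1)$ small and then $\alpha<\alpha_0$ close to $\alpha_0$, so that the numbers
$$e_1=2\alpha-4-n\ep,\qquad e_2=2\alpha-2\alpha_0+\ep(2\alpha_0-n),\qquad e_3=\ep(2\alpha-n)$$
are all positive. For $T<\Tm$ define $N\in[1,\infty)$ by
$$N^2=1+\sup\Big\{r^{2\alpha-n-2}\iint_{Q_r(x,t)}u^2:\ x\in\bar\Om,\ 0<r\le1,\ t\le T\Big\}.$$
By the Cauchy-Schwarz inequality, (\ref{mor}) holds with $CN$ in place of $N$. In view of Lemma \ref{crit}, it suffices to bound $N$ independently of $T$.

{\it Step 1.} We claim that for $x\in\bar\Om$, $0\le t\le T$ and $\rho\le1$,
\begin{equation}\label{slice}
\int_{B_{16\rho}(x)\cap\Om}|\nabla v(\cdot,t)|^2\le CN^2\rho^{n+2-2\alpha}.
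\end{equation}
For $v-v_\rho$ this follows from Lemma \ref{far}. Moreover $v_\rho(\cdot,t)=w(\cdot,t)$, where $w_s=\Delta w-w+u$, $\pa_\nu w=0$ and $w(\cdot,t-\rho^2)=0$. Testing with $\omega w_s$, where $\omega(y)=e^{-|y-x|/\rho}$, we get
$$\frac d{ds}\intO\omega(|\nabla w|^2+w^2)\le\intO\omega u^2+\rho^{-2}\intO\omega|\nabla w|^2.$$
Gronwall's lemma and a covering by balls of radius $\rho$ give
$$\intO\omega|\nabla w(\cdot,t)|^2\le e\int_{t-\rho^2}^t\intO\omega u^2\le CN^2\rho^{n+2-2\alpha},$$
and (\ref{slice}) follows.

{\it Step 2.} Let $r$ be small and $\rho=r^{1-\ep}$. There is $\zeta_0\in C^2(\bar\Om;[0,1])$, equal to $1$ in $B_\rho(x)$ and to $0$ outside $B_{16\rho}(x)$, with $\pa_\nu\zeta_0=0$ and $|D^j\zeta_0|\le C\rho^{-j}$ for $j=1,2$. This is clear if ${\rm dist}(x,\pa\Om)>2\rho$. Otherwise take
$$\zeta_0(y)=\vartheta\Big(\frac{|y-\pi(y)|}{4\rho}\Big)\vartheta\Big(\frac{|\pi(y)-x|}{4\rho}\Big),$$
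where $\pi$ is the nearest point projection onto $\pa\Om$ and $\vartheta$ is a smooth cut-off with $\vartheta=1$ on $[0,1]$ and $\vartheta=0$ on $[2,\infty)$.

Let $\eta(s)$ increase smoothly from $0$ for $s\le t-2r^2$ to $1$ for $s\ge t-r^2$, with $\eta'\le2r^{-2}$. Then $\zeta=(\zeta_0\eta)^{2\alpha_0}$ satisfies
$$|\zeta_s|\le Cr^{-2}\zeta^{1/2},\qquad|\nabla\zeta|\le C\rho^{-1}\zeta^{1/2},\qquad|\Delta\zeta|\le C\rho^{-2}\zeta^{(1+p)/2}.$$
With $\Phi(u)=\int_0^u\phi\le C(1+u^{1+p})$, the first equation gives
$$\mu\int_0^t\!\intO u^2\zeta\le\intO u_0\zeta(\cdot,0)+\int_0^t\!\intO\Big(u(\zeta_s+a\zeta)+\Phi(u)\Delta\zeta+u\nabla v\cdot\nabla\zeta\Big).$$
By Young's inequality and (\ref{slice}),
$$\iint_{Q_r(x,t)}u^2\le C\big(r^{-2}\rho^n+r^2\rho^{n-2\alpha_0}+N^2r^2\rho^{n-2\alpha}\big)=Cr^{n+2-2\alpha}\big(r^{e_1}+r^{e_2}+N^2r^{e_3}\big).$$
So there is $r_1>0$, independent of $T$, such that the radii $r\le r_1$ contribute at most $C+\frac12N^2$ to the supremum defining $N$. By (\ref{mass}), the radii $r>r_1$ contribute at most $C$. Hence $N^2\le C+\frac12N^2$.
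\end{proof}

\section{Proof of Theorem \ref{th3}}

As in the hyperbolic-elliptic problem \cite{W14}, blow-up will come from a superlinear differential inequality for $\intO u^m$. The main task is to show that $v_t$ and the diffusion are negligible for a short time that does not depend on the height of the initial peak.

Let $\Om=B_R(0)$, $r=|x|$, $\gamma=\frac1{1-\mu}$ and $\kappa=\gamma+1$. The hypotheses say that $\gamma\ge2n$ and $p\le-2\kappa$. After our normalization $\phi(s)=c_1(1+c_2s)^p$, so that
$$s|\phi'(s)|+s^2|\phi''(s)|\le C\phi(s)\le Cs^{-2\kappa}\qquad(s\ge1).$$
For large $s$ put
$$b(s)=\frac{\phi(1-\phi)+s\phi'}{(1-\phi)^2},\qquad f(s)=(1-\mu+\mu\phi)s+a(1-\phi),$$
and fix $s_1\ge1$ such that $\phi\le\frac12$ and $|b|\le\frac12$ on $[s_1,\infty)$. On this interval
\begin{equation}\label{coef}
|b|+s|b'|\le C\phi,\qquad f(s)=\frac s\gamma+O(1),\qquad\frac{sf'(s)}{1-\phi(s)}=\frac s\gamma+O(1),
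\end{equation}
and $H(s)=\int_{s_1}^s\frac{1-\phi(\xi)}\xi d\xi=\log s+O(1)$.

For $\delta\in(0,1)$ we take
$$u_0=4s_1\Big(\delta^2+\sin^2\frac{\pi r}{2R}\Big)^{-\frac1{2\kappa}}\ge2s_1,\qquad-\Delta v_0+v_0=u_0,\quad\pa_\nu v_0=0.$$
These data are smooth and positive and satisfy the boundary conditions. The solution is therefore radial, of class $C^{2,1}$ up to $t=0$ and smooth for $t>0$, and $v_t(\cdot,0)=0$. Define
$$y=\log u,\qquad Z=H(u)+v,\qquad w=e^{-\kappa Z}.$$
In this section all constants are independent of $\delta$. Since $\gamma<\kappa$, we have $\|u_0\|_\gamma\le C$ and hence $\|v_0\|_{C^1(\bar\Om)}\le C$. Also $|\nabla\log u_0|\le Cu_0^\kappa$ and $w(\cdot,0)\le Cu_0^{-\kappa}$. Thus $L=1+\sup_\delta\|w_r(\cdot,0)\|_\infty^2$ is finite.

\begin{lem}\label{short}
There is $t_0\in(0,1]$, independent of $\delta$, such that
$$v+|v_t|+\phi(u)y_r^2\le C\qquad\text{for }t<\min\{t_0,\Tm\}.$$
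\end{lem}
\begin{proof}
Let $T_\delta\in(0,\min\{1,\Tm\}]$ be maximal such that
\begin{equation}\label{bs}
u\ge s_1,\qquad|v_t|\le1,\qquad w_r^2\le L\qquad\text{for }t<T_\delta.
\end{equation}
All estimates below refer to $t<T_\delta$.

{\it Step 1: consequences of (\ref{bs}).} We have $0\le v\le C$, so $cu^{-\kappa}\le w\le Cu^{-\kappa}$. Moreover,
\begin{equation}\label{yr}
-\kappa wy_r=\frac{w_r+\kappa wv_r}{1-\phi(u)}.
\end{equation}
As $-\Delta v\le u+1$ and $\mu=\frac{\gamma-1}\gamma$, (\ref{Lp}) gives $\|u\|_\gamma\le C$. From
$$v_r=r^{1-n}\int_0^r\rho^{n-1}(v_t+v-u)\,d\rho,\qquad v_{rr}=v_t+v-u-\frac{n-1}rv_r$$
and $\gamma\ge2n$ we deduce
\begin{equation}\label{vr}
-C\sqrt r\le v_r\le Cr,\qquad-v_{rr}\le u+C,\qquad|v_rv_{rr}|\le Cu.
\end{equation}
Together with (\ref{yr}), these bounds show that
\begin{equation}\label{small}
uw\le C,\qquad\phi(u)\le Cw^2,\qquad|y_r|\le C/w,\qquad\phi(u)y_r^2\le C.
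\end{equation}
It remains to improve the three inequalities in (\ref{bs}) for small times.

{\it Step 2: $u$ and $v_t$.} Since $u_t\ge\nabla\cdot(\phi(u)\nabla u)-\nabla v\cdot\nabla u-Cu$, the maximum principle gives $u\ge2s_1e^{-Ct}$. The function $v_t$ solves the Neumann problem for
$$(\pa_t-\Delta+1)v_t=\nabla\cdot J+g(u),\qquad J=\phi(u)\nabla u-u\nabla v,$$
with zero initial value, and $J\cdot\nu=0$. By Step 1, $\|J\|_\gamma+\|g(u)\|_{\gamma/2}\le C$. Hence
$$\|v_t(\cdot,t)\|_\infty\le C\int_0^t\big(s^{-\frac12-\frac n{2\gamma}}+s^{-\frac n\gamma}\big)ds\le Ct^{1/4}.$$

{\it Step 3: $w_r$.} With $\phi,b,f$ evaluated at $u$, we have
\begin{align*}
y_t&=\phi\Delta y+(\phi+u\phi')y_r^2-y_rv_r-\Delta v+a-\mu u,\\
\Delta Z&=(1-\phi)\Delta y-u\phi'y_r^2+\Delta v.
\end{align*}
Since $Z_t=(1-\phi)y_t+\Delta v-v+u$, the terms with $\Delta v$ cancel in $Z_t-\phi\Delta Z$, and
$$Z_t=\phi\Delta Z+b(Z_r-v_r)^2-v_r(Z_r-v_r)+f-v.$$
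In terms of $w$ and $P=w_r$, this reads
\begin{equation}\label{weq}
w_t=\phi\Delta w-\Big(\phi+\frac b\kappa\Big)\frac{P^2}w-(1+2b)v_rP-\kappa w\big[(1+b)v_r^2+f-v\big].
\end{equation}
Denote the four terms on the right, with their signs, by $E_1,\dots,E_4$. Consider a point where $P^2(\cdot,t)$ has a positive maximum. As $P$ vanishes at $r=0$ and $r=R$, we have $0<r<R$, $P_r=0$ and $PP_{rr}\le0$ there. By (\ref{coef})--(\ref{small}), at this point
\begin{align*}
P\pa_rE_1&\le(n-1)P^2\Big(-\frac\phi{r^2}+\frac{u\phi'y_r}r\Big)\le C\phi y_r^2\le C,\\
P\pa_rE_2&\le C\phi\Big(\frac{|y_r|}w+\frac1{w^2}\Big)\le C,\\
P\pa_rE_3&\le-(1+2b)v_{rr}P^2+C\le uP^2+C,\\
P\pa_rE_4&\le-\kappa fP^2-\kappa wy_r\,uf'P+C\le\frac{1-\kappa}\gamma uP^2+C.
\end{align*}
Because $\kappa=\gamma+1$, the terms $uP^2$ cancel, and $PP_t\le C$ at this point. The maximum principle now gives $P^2\le L-1+Ct$.

By Steps 2 and 3 there is $t_0\in(0,1]$, independent of $\delta$, such that $u\ge\frac32s_1$, $|v_t|\le\frac12$ and $w_r^2\le L-\frac12$ for $t<\min\{t_0,T_\delta\}$. By maximality, $T_\delta\ge\min\{t_0,\Tm\}$, and the lemma follows from Step 1.
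\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}]
Let $m=n\kappa>\gamma$ and $Y(t)=\intO u^m$. By Lemma \ref{short}, for $t<\min\{t_0,\Tm\}$,
\begin{align*}
Y'&=-m(m-1)\intO u^m\phi(u)y_r^2+(m-1)\intO u^m(u-v-v_t)+m\intO u^m(a-\mu u)\\
&\ge\Big(\frac m\gamma-1\Big)\intO u^{m+1}-CY\ge cY^{1+\frac1m}-CY.
\end{align*}
Moreover, $Y(0)\ge c\intO(\delta^2+|x|^2)^{-n/2}\to\infty$ as $\delta\to0$. For small $\delta$, no function satisfying this inequality with such an initial value stays finite on $[0,t_0)$. Hence $\Tm<t_0$, and $u$ blows up by Lemma \ref{loc}.
\end{proof}

\end{document}
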